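\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}

\title[Connectivity of Multibrot sets]{Connectivity and local connectivity
of the Multibrot set of correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the global structure of the Multibrot set $M_{p,q}$ of the algebraic
correspondences $z^{p/q}+c$. For all $p>q\ge 8$, and for all but finitely many
pairs with $p>q\ge 4$, we prove that $M_{p,q}$ is connected and locally
connected. In fact it is the closure of a John domain. Its boundary has zero
area and Hausdorff dimension less than $2$, and this dimension tends to $1$ as
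$q\to\infty$, uniformly in $p$. The proofs rest on a trapping theorem: a single
return of a critical orbit to an explicit disk about the critical point forces
the whole disk into the filled Julia set. The John property fails for
$(p,q)=(4,2)$.
\end{abstract}

\maketitle

\section{Introduction}

Three questions have guided the study of the Mandelbrot set: whether it is
connected, whether it is locally connected, and how large its boundary is.
Douady and Hubbard \cite{DH} proved connectivity and conjectured local
connectivity. Shishikura \cite{Sh} proved that the boundary has Hausdorff
dimension $2$. At small scales, the set resembles a Julia set near each
Misiurewicz point \cite{TL}, and small copies of it accumulate on its whole
boundary \cite{Mc}.

In this paper we answer the three questions for the correspondences
$z\mapsto\sqrt[q]{z^p}+c$ whenever the denominator $q$ is at least $8$.

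\subsection{Algebraic correspondences.}
Parameter spaces of correspondences have been studied since Bullett and Penrose
\cite{BP} introduced their matings with the modular group; see \cite{BL} and the
survey \cite{BLS}. For the unicritical family, Siqueira developed the hyperbolic
theory \cite{S0}, proved subhyperbolicity at Misiurewicz points \cite{S2}, and
extended Tan Lei's similarity theorem to these points under a transversality
condition \cite{S1}. He verified this condition for $(p,q)=(4,2)$, and Mandap
\cite{Ma} verified it for coprime exponents. These results describe the Multibrot
set near special parameters. We know of no earlier result deciding its
connectivity or local connectivity for any pair with $q\ge2$.

The closest global results concern linear iterated function systems. Bousch
\cite{Bo} proved that the connectedness locus for pairs of linear maps is
connected and locally connected. The loci of fractal $n$-gons were introduced in
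\cite{BH} and shown to be connected in \cite{Na}. The connectivity proofs use
power series, which are not available here.

\subsection{The unicritical family.}
Let $p>q\ge2$ be integers, not necessarily coprime, and let $r=p/q$. Put
\[
\mathbf f_c(z)=\{w\in\C:(w-c)^q=z^p\}.
\]
An \emph{orbit} is a sequence with $z_{j+1}\in\mathbf f_c(z_j)$. The
\emph{filled Julia set} $K_c$ is the set of points with at least one bounded
orbit, and the \emph{Multibrot set} is $M_{p,q}=\{c:0\in K_c\}$.

\begin{defi}[\bf Thick pair]\normalfont
The pair $(p,q)$ is \emph{thick} if either
\[
\text{(I)}\quad q\ge 8,\qquad\text{or}\qquad
\text{(II)}\quad 4\le q\le7\ \text{ and }\ r\ge r_0,
\]
where $r_0\ge3$ is an absolute constant fixed in Section \ref{s:trap}.
\end{defi}

Thus all but finitely many pairs with $q\ge4$ are thick.

\subsection{Trapping in the dynamical plane.}
Our first result says that, for a thick pair, the critical point either escapes
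or lies deep inside the filled Julia set. It is restated as Theorem
\ref{t:julia}.

\begin{thmm}[\bf Trapping disk]\label{A}
Let $(p,q)$ be thick and $c\neq0$. Then $c\in M_{p,q}$ if and only if $K_c$
contains the disk $\{|z|^r\le\frac75|c|\}$. If $c\in\partial M_{p,q}$, then no
orbit of $c$ meets the interior of this disk.
\end{thmm}

Small copies in parameter space, such as those observed in \cite{S1} for $q=2$,
are produced by returns of the critical orbit to a small neighborhood of $0$.
For a thick pair, all parameters with such returns are interior points of
$M_{p,q}$, so this mechanism contributes nothing to the boundary.

\subsection{The topology of $M_{p,q}$.}
The following is the main result. It is restated as Theorem \ref{t:john} and
Theorem \ref{t:top}.

\begin{thmm}[\bf Connectivity and local connectivity]\label{B}
If $(p,q)$ is thick, then $M_{p,q}$ is connected and locally connected. Its
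interior is a John domain, dense in $M_{p,q}$.
\end{thmm}

\subsection{The size of the boundary.}
Shishikura's theorem fails for these sets. The next result is restated as
Theorem \ref{t:dim}.

\begin{thmm}[\bf Dimension of the boundary]\label{C}
If $(p,q)$ is thick, then $\partial M_{p,q}$ has zero area and Hausdorff
dimension less than $2$. There is an absolute constant $C$ such that
\[
\dim_H\partial M_{p,q}\le 1+\frac{C}{\log q}.
\]
\end{thmm}

A point near $0$ has $q$ images, arranged symmetrically about $c$. We show that
if one orbit of $c$ returns near $0$, then one of these images follows that
orbit until it falls into the disk of Theorem \ref{A}. Outside this disk the
critical orbits depend on the parameter with uniform expansion. We can
therefore move the parameter so that the return happens earlier and earlier,
until the parameter reaches a round disk contained in $M_{p,q}$.

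Several ingredients have precedents. Self-covering regions were used to find
interior points of linear connectedness loci in \cite{SX,EJS}, and traps of a
different, topological kind in \cite{CKW}. Following a critical orbit up to a
stopping time is the binding argument of \cite{BC}. The link between
non-recurrence and John domains goes back to \cite{CJY}.

\medskip\noindent{\bf Remark.}
We do not decide connectivity for $q=2,3$, which include the examples pictured
in \cite{S1}, nor for finitely many pairs with $4\le q\le7$. Some restriction
on $q$ is necessary for the John property and for Theorem \ref{A}: both fail
for $(4,2)$, by Remark \ref{r:42}.

\section{Preliminaries}

We write $M=M_{p,q}$, and $D(a,s)$ for an open disk. The set
$\{(c,z):z\in K_c\}$ is closed \cite[Lemma 5.3]{S1}, so $M$ is closed. A
\emph{value of $z^r$} is a number $w$ with $w^q=z^p$. If $z\ne0$, the values are
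the vertices of a regular $q$-gon centered at $0$. One of them therefore has
argument within $\pi/q$ of any prescribed direction.

\subsection{A normal form.}
For $c\ne0$, choose $\kappa$ with $\kappa^p=c^{p-q}$. The map
$z\mapsto\kappa z/c$ conjugates $\mathbf f_c$ to
\[
\mathbf g_\kappa(z)=\kappa(1+z^r),
\]
and takes the disk $\{|z|^r\le\rho|c|\}$ to $\{|z|^r\le\rho\}$. Let $L_\kappa$
be the filled Julia set of $\mathbf g_\kappa$, and let
$N=\{\kappa:0\in L_\kappa\}$. Then $c\in M$ if and only if $\kappa\in N$. Away
from $0$, the passage between $c$ and $\kappa$ is locally conformal. We always
write
\[
\tau=|\kappa|^r=|c|^{r-1}.
\]
A \emph{critical orbit} is a sequence
\[
z_1=\kappa,\qquad z_{j+1}=\kappa(1+w_j),\qquad w_j\text{ a value of }z_j^r,
\]
and a \emph{segment} is a finite initial part of one. Note that
$|w_j|=|z_j|^r$ and $|z_{j+1}|^r=\tau|1+w_j|^r$.

\begin{lem}[\bf Inner and outer bounds]\label{l:bounds}\
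\begin{enumerate}
\item[(i)] If $\tau\le2\cos(\pi/q)$, then
$\{|z|^r\le2\cos(\pi/q)\}\subset L_\kappa$. In particular $\kappa\in N$.
\item[(ii)] If $\tau>2$, every critical orbit increases in modulus to $\infty$.
\item[(iii)] If $1<\tau\le2$ and $|z|^r>W$, where
$W=2+(2-\tau)/(r\tau-1)$, then every orbit of $z$ increases in modulus to
$\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\neq0$ in the disk of (i), take a value $w$ of $z^r$ with
$|\arg(-w)|\le\pi/q$. Then $|1+w|^2\le1-2|w|\cos(\pi/q)+|w|^2\le1$, so the image
$\kappa(1+w)$ is again in the disk. So is the image $\kappa$ of $0$.

If $|z|^r=2+x$ with $x>0$, each image $\tilde z$ satisfies
$|\tilde z|^r-2\ge\tau(1+rx)-2$. The right side is an expanding affine function
of $x$, with fixed point $(2-\tau)/(r\tau-1)$. This gives (ii) and (iii).
\end{proof}

We shall use the following consequence. Suppose that $\tau>1$, and that a
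segment $z_1,\dots,z_n$ either has $|z_n|^r\le2$ or is part of a bounded orbit.
Then
\begin{equation}\label{e:out}
\tau\le2\qquad\text{and}\qquad|z_j|^r\le W\quad(1\le j\le n).
\end{equation}

\subsection{Porosity.}
A bounded set $A\subset\C$ is \emph{uniformly $\varrho$-porous}, where
$0<\varrho<1/2$, if there is $s_0>0$ such that for all $a\in A$ and $s<s_0$ the
disk $D(a,s)$ contains an open disk of radius $\varrho s$ disjoint from $A$.

\begin{thm}[\bf Martio--Vuorinen \cite{MV}, Salli \cite{Sa}]\label{t:por}
If $A$ is uniformly $\varrho$-porous, then $\dim_HA<2$. Moreover
$\dim_HA\le1+C/\log\bigl(1/(1-2\varrho)\bigr)$, with $C$ absolute.
\end{thm}

\section{Trapping and expansion}

From now on $(p,q)$ is thick. Put
\[
(\rho,\tau_0)=(1.65,\,1.84)\ \text{ in case (I)},\qquad
(\rho,\tau_0)=(1.4,\,1.41)\ \text{ in case (II)},
\]
and let $\Delta=\{|z|^r\le\rho\}$. In both cases
$1.3<\rho<\tau_0<2\cos(\pi/q)$, and
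\begin{equation}\label{e:W}
W\le2.191,\qquad(W/\tau)^{1/r}\le1.191\qquad(\tau_0\le\tau\le2).
\end{equation}

\begin{thm}[\bf Trapping]\label{t:trap}
If some critical orbit of $\mathbf g_\kappa$ meets $\Delta$, then
$\Delta\subset L_\kappa$. In particular $\kappa\in N$.
\end{thm}

We prove this theorem in Section \ref{s:trap}. Here we estimate the dependence
on $\kappa$ of segments that stay away from $0$. If $z_1,\dots,z_{n-1}$ are
nonzero, then $z_1,\dots,z_n$ extend uniquely to holomorphic functions of the
parameter nearby. Primes denote derivatives with respect to $\kappa$.

\begin{defi}[\bf Regular segment]\normalfont
A segment $z_1,\dots,z_n$ with $n\ge2$ is \emph{regular} if
$\tau_0\le\tau\le2$, $|z_j|^r\le W$ for $j\le n$, and $|z_j|^r\ge1.3$ for $j<n$.
\end{defi}

\begin{lem}[\bf Expansion and distortion]\label{l:exp}
There are absolute constants $C_1,\delta_0>0$ with the following properties. If
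$z_1,\dots,z_n$ is regular at the parameter $a$, then, at $a$,
\begin{equation}\label{e:exp}
\max(1.3,\,0.7r)\le\frac{|z'_{j+1}|}{|z'_j|}\le7r\quad(j<n),\qquad
|z_n''|\le C_1|z_n'|^2 .
\end{equation}
The segment extends holomorphically to $D(a,\delta_0/|z_n'(a)|)$. On this disk,
with $h=z_n'(a)(\kappa-a)$,
\begin{equation}\label{e:lin}
|z_n(\kappa)-z_n(a)|\le2|h|,\qquad|z_n(\kappa)-z_n(a)-h|\le2C_1|h|^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $\tau_1=1.8$ in case (I) and $\tau_1=1.3$ in case (II). We prove
\eqref{e:exp} under the weaker assumptions
\begin{equation}\label{e:weak}
\tau_1\le\tau\le2.1,\qquad|z_j|\ge1\ \ (j<n),\qquad
|z_j|\le1.25|\kappa|\ \ (j\le n).
\end{equation}
By \eqref{e:W}, these hold for regular segments. With $D_j=r\kappa w_j/z_j$,
\[
z'_{j+1}=\frac{z_{j+1}}{\kappa}+D_jz'_j,\qquad
z''_{j+1}=D_j\Bigl(z''_j+\frac{2z'_j}{\kappa}+(r-1)\frac{(z'_j)^2}{z_j}\Bigr).
\]
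We have $|D_j|\ge r\tau^{1/r}\ge\max(r,\tau)$, because $\log r\ge1-1/r$ and
$\log\tau\le1$. Hence $|D_j|\ge\max(r,1.8)$ in both cases. Also $|w_j|\le2.25$,
so $|D_j|\le5r$, which gives the upper bound $7r$.

Next, $z_1'=1$ and $|z_2'|=|1+(1+r)w_1|\ge(1+r)\tau-1\ge\max(2.6,r)$. If
$|z_j'|\ge2.6$, then
\[
|z'_{j+1}|\ge|D_j||z_j'|-1.25\ge0.73\,|D_j||z'_j| .
\]
The lower bound in \eqref{e:exp} follows by induction. The numbers
$u_j=|z_j''/z_j'|$ then satisfy $u_1=0$ and
\[
u_{j+1}\le(1+1.25\cdot1.3^{-j})\,(u_j+3r|z'_j|).
\]
The product of the first factors converges. Since
$r|z_j'|\le|z'_{j+1}|/0.7$ and the $|z_j'|$ grow geometrically, we obtain
$u_j\le C_1|z_j'|$ for all $j\le n$.

Now take the largest disk about $a$, of radius at most $\delta_0/|z_n'(a)|$, on
which the segment extends and satisfies \eqref{e:weak}. There
$|(1/z_j')'|\le C_1$. So if $\delta_0\le1/(2C_1)$, then $|z_j'|\le2|z_j'(a)|$
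for all $j\le n$. Thus $z_n$ moves by at most $2\delta_0$, and each $z_j$ with
$j<n$, including $z_1=\kappa$, moves by at most $3\delta_0/r$.

At $a$ we have $|z_j|\ge1.3^{1/r}\ge1+0.26/r$ for $j<n$, and
$|z_j|\le1.191|a|$ for $j\le n$. For a small absolute $\delta_0$, the
inequalities \eqref{e:weak} therefore remain strict on the closed disk. Hence
its radius is $\delta_0/|z_n'(a)|$. On it $|z_n'|\le2|z_n'(a)|$ and
$|z_n''|\le4C_1|z_n'(a)|^2$, and \eqref{e:lin} follows.
\end{proof}

\section{The filled Julia set}

Let $\Omega$ be the set of $\kappa$ such that either $\tau\le\tau_0$, or some
critical orbit meets $\{|z|^r\le1.3\}$. By Lemma \ref{l:bounds}(i) and Theorem
\ref{t:trap}, we have $\Delta\subset L_\kappa$ for all $\kappa\in\Omega$. In
particular $\Omega\subset N$.

\begin{lem}\label{l:dense}
The set $\Omega$ is dense in $N$.
\end{lem}

\begin{proof}
Suppose that a disk $U$ centered at $a\in N$ misses $\Omega$. Take a bounded
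critical orbit at $a$. By \eqref{e:out} its segments are regular, so
$|z_n'(a)|\to\infty$. No critical orbit at a parameter of $U$ meets the closed
unit disk. Hence, by induction, every $z_n$ extends holomorphically to $U$ with
$|1/z_n|<1$. The values $z_n(a)$ are bounded, so Cauchy's estimate for $1/z_n$
shows that $z_n'(a)$ is bounded. This is a contradiction.
\end{proof}

\begin{thm}[\bf Trapping disk]\label{t:julia}
Let $c\ne0$. Then $c\in M$ if and only if $\{|z|^r\le\rho|c|\}\subset K_c$. If
an orbit of $c$ meets $\{|z|^r<\rho|c|\}$, then $c$ is an interior point of $M$.
\end{thm}

\begin{proof}
If the disk lies in $K_c$, then $0\in K_c$. Conversely, the inclusion holds on a
dense subset of $M\setminus\{0\}$ by Lemma \ref{l:dense}. It extends to all of
$M\setminus\{0\}$ because $\{(c,z):z\in K_c\}$ is closed. Finally, the set
$\mathbf f_c(z)$ depends continuously on $(c,z)$. So the hypothesis of the last
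assertion is an open condition on $c$, and Theorem \ref{t:trap} applies.
\end{proof}

\section{Connectivity of the Multibrot set}

\begin{thm}[\bf John property]\label{t:john}
There is $C=C(p,q)\ge1$ such that every $c\in M$ is joined to $0$ by a path
$\gamma:[0,l]\to M$, parametrized by arc length, with
\[
D(\gamma(s),s/C)\subset M\qquad(0<s\le l).
\]
\end{thm}

We first construct the paths in the $\kappa$-plane.

\begin{lem}\label{l:path}
There is $C=C(p,q)$ such that every $a\in\Omega$ with $|a|^r>\tau_0$ is joined
to the circle $\{\tau=\tau_0\}$ by a path $\gamma$ in $\{\tau_0\le\tau\le2\}$,
parametrized by arc length and of length at most $C$, with
$D(\gamma(s),s/C)\subset N$ for all $s>0$.
\end{lem}

\begin{proof}
\emph{Construction.} There is a segment at $a$ with
\begin{equation}\label{e:start}
|z_n|^r\le1.3<|z_j|^r\qquad(j<n),
\end{equation}
and $n\ge2$ because $\tau>1.3$. Starting from $\kappa(0)=a$, move the parameter
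so that
\[
z_n(\kappa(t))=(1-t)\,z_n(a),
\]
continuing the segment analytically. Stop as soon as $\tau=\tau_0$, or
$|z_j|^r=1.3$ for some $j<n$. We call this a \emph{stage of index $n$}.

Throughout the stage $|z_n|^r\le1.3$, so the segment is regular by
\eqref{e:out}. By Lemma \ref{l:exp}, $|z_n'|\ge1$, and the segment extends to a
disk of radius at least $\delta_0(7r)^{-n}$ about each point of the path. So
the path can be continued until it stops. It stops before $t=1$, since $z_n=0$
would give $|z_{n-1}|^r=1$.

If the stage ends with $\tau=\tau_0$, we are done. Otherwise \eqref{e:start}
holds at its endpoint with a smaller index in place of $n$, and we begin a new
stage with that index. The indices decrease and are at least $2$. So we reach
$\{\tau=\tau_0\}$ after finitely many stages. Let $\gamma$ be the resulting path.

\emph{Length.} Let $b=\gamma(s)$ belong to the stage of index $m$. The segment
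$z_1,\dots,z_m$ is defined and regular along all of $\gamma|_{[0,s]}$. During a
stage of index $k\ge m$, the point $z_k$ travels a distance at most $1.3$. By
\eqref{e:exp}, the point $z_m$ travels at most $1.3\cdot1.3^{m-k}$ during that
stage. Each index occurs at most once, so
\[
\int_{\gamma|_{[0,s]}}|z_m'|\,|d\kappa|\le6 .
\]
Since $|z_m''/z_m'|\le C_1|z_m'|$, the function $\log|z_m'|$ varies by at most
$6C_1$ along $\gamma|_{[0,s]}$. Therefore
\begin{equation}\label{e:len}
s\le 6e^{6C_1}/|z_m'(b)|\le6e^{6C_1}.
\end{equation}

\emph{Disks.} Let $\delta=\min\{\delta_0,(\rho^{1/r}-1.3^{1/r})/2\}$. We have
$|z_m(b)|^r\le1.3$, so \eqref{e:lin} gives $z_m(\kappa)\in\Delta$ for all
$\kappa\in D(b,\delta/|z_m'(b)|)$. By Theorem \ref{t:trap}, this disk lies in
$N$. Together with \eqref{e:len}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:john}]
Let $B=\{|c|^{r-1}\le\tau_0\}$. By Lemma \ref{l:bounds}(i), a fixed neighborhood
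of $B$ lies in $M$. For $c\in B$, the radial segment to $0$ is therefore a
suitable path.

Next let $c\notin B$ correspond to a point of $\Omega$. Near the annulus
$\{\tau_0\le\tau\le2\}$, the branches of $\kappa\mapsto c$ are bi-Lipschitz, with
a fixed constant, on disks of a fixed radius. So the path of Lemma \ref{l:path}
lifts to a path from $c$ to $\partial B$ with the same properties and a larger
constant $C$. We continue it radially to $0$. The total length is bounded, so
after one more increase of $C$ the path has the required property.

By Lemma \ref{l:dense}, we now have paths, with one constant $C$, from a dense
subset of $M$. For any $c\in M$, the Arzel\`a--Ascoli theorem gives a limiting
$1$-Lipschitz path from $c$ to $0$ with $D(\gamma(s),s/C)\subset M$. Passing to
arc length can only decrease the parameter $s$ of each point, so the inclusion
persists.
\end{proof}

\begin{thm}[\bf Connectivity and local connectivity]\label{t:top}
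The set $M$ is path-connected and locally connected. Its interior is a John
domain, dense in $M$.
\end{thm}

\begin{proof}
The paths of Theorem \ref{t:john} lie in the interior of $M$, except possibly
for their initial points. So $M$ is path-connected, and its interior is
connected and dense. The inclusion in Theorem \ref{t:john} is the John condition
with center $0$.

Let $\varepsilon>0$ be so small that $D(0,\varepsilon)\subset M$. Choose a finite
set $F\subset M$ that meets $D(x,\varepsilon/C)$ for every $x\in M$. Given
$c\in M$, follow its path for length $\varepsilon$, or until it ends at $0$. We
arrive at the center of a disk of radius $\varepsilon/C$ contained in $M$. Hence
$c$ is joined to a point of $F$ by a path in $M$ of length at most
$2\varepsilon$.

For $x\in F$, let $M_x$ be the closure of the set of points joined to $x$ in
this way. These finitely many continua cover $M$ and have diameter at most
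$4\varepsilon$. The union of those that contain a given point is a connected
neighborhood of that point in $M$, of diameter at most $8\varepsilon$. Thus $M$
is locally connected.
\end{proof}

\begin{remark}\label{r:42}\normalfont
Theorems \ref{t:julia} and \ref{t:john} fail for $(p,q)=(4,2)$ at the
Misiurewicz point $c=-2$. Indeed $K_{-2}\subset\{|z|\le2\}$, and
\[
|z^2-2|^2+|z^2+2|^2=2|z|^4+8 .
\]
So a point $z\ne0$ has at most one image in $\{|z|\le2\}$, and none if $z^2$ is
purely imaginary. It follows that $0$ is not an interior point of $K_{-2}$. It
also follows that the image in $K_{-2}$ of an interior point is again an
interior point. The iterated preimages of $0$ are dense in $K_{-2}$
\cite[Theorem D]{S2}, so $K_{-2}$ has empty interior.

By \cite[Theorem 4.1 and Corollary 5.1]{S1}, the magnifications of $M_{4,2}$ at
$-2$ converge to a conformal image of a piece of $K_{-2}$. A path as in Theorem
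\ref{t:john} would force this limit to contain a disk.
\end{remark}

\section{The dimension of the boundary}

\begin{thm}[\bf Dimension of the boundary]\label{t:dim}
The set $\partial M$ has zero area, $\dim_H\partial M<2$, and
$\dim_H\partial M\le1+C/\log q$ with $C$ absolute.
\end{thm}

\begin{proof}
Let $c\in\partial M$, let $\gamma$ and $C$ be as in Theorem \ref{t:john}, and let
$s$ be small. The disk $D(\gamma(s/2),s/(2C))$ lies in $D(c,s)$ and misses
$\partial M$. So $\partial M$ is uniformly porous, and Theorem \ref{t:por} gives
the first two assertions.

For the last one we may assume that $q$ is large. It suffices to treat
$\partial N$, which is locally conformally equivalent to $\partial M$. Put
$\eta=5\pi/q$ and $\theta=(2-\eta)^{1/r}$.

We claim that $\kappa\in N$ whenever a critical orbit meets $\{|z|\le\theta\}$.
In that case $\tau\le2$. If $\rho<|z|^r\le2-\eta$, choose a value $w$ of $z^r$
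with $|\arg(-w)|\le\pi/q$. Then $|1+w|\le|w|-1+2\pi/q\le1$. So the image
$\tilde z=\kappa(1+w)$ satisfies
\[
|\tilde z|^r\le2|1+w|\le2|w|-2+4\pi/q\le|z|^r-\pi/q .
\]
Repeating this choice leads into $\Delta$, and Theorem \ref{t:trap} proves the
claim.

Let $a\in\partial N$, and take a bounded critical orbit at $a$. By Lemma
\ref{l:bounds} and Theorem \ref{t:julia}, we have $2\cos(\pi/q)\le\tau\le2$, and
the segments of this orbit are regular. Moreover $W\le2+\eta$, so
\[
1\le|z_n(a)|\le(2+\eta)^{1/r}\le\theta+2\eta/r .
\]
Let $0<s<\sqrt\eta/(7r)$. By \eqref{e:exp}, there is $n\ge2$ such that
$t=s|z_n'(a)|$ lies between $\sqrt\eta/(7r)$ and $\sqrt\eta$. Since $q$ is large,
$t\le\delta_0$. Parametrize $D(a,s)$ by $\zeta$ in the unit disk, where
$z_n'(a)(\kappa-a)=t\zeta\,z_n(a)/|z_n(a)|$. From \eqref{e:lin} and
$2\eta/r\le14t\sqrt\eta$ we get
\[
|z_n(\kappa)|\le|z_n(a)|+t\operatorname{Re}\zeta+(2C_1+1)t^2
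\le\theta+t\bigl(\operatorname{Re}\zeta+C_2\sqrt\eta\bigr),
\]
with $C_2=2C_1+15$. By the claim, the part of $D(a,s)$ where
$\operatorname{Re}\zeta<-C_2\sqrt\eta$ lies in $N$. It contains an open disk of
radius $(1-C_2\sqrt\eta)s/2$. Hence $\partial N$ is uniformly $\varrho$-porous
with $1-2\varrho=C_2\sqrt{5\pi/q}$, and Theorem \ref{t:por} completes the proof.
\end{proof}

\section{Proof of the trapping theorem}\label{s:trap}

This section uses none of the results proved after the statement of Theorem
\ref{t:trap}.

\subsection{The main goal.}
By Lemma \ref{l:bounds}(i), we may assume that $\tau>\tau_0$. Let $z_1,\dots,z_n$
be a segment whose only point in $\Delta$ is $z_n$. Then $n\ge2$, and
\eqref{e:out} holds. For $i<n$, put $m_i=w_i/(1+w_i)$. We have $|w_i|>\rho$, and
$|1+w_i|=|z_{i+1}/\kappa|\le1.191$ by \eqref{e:W}. Hence
\begin{equation}\label{e:m}
1<\frac{\rho}{1.191}\le|m_i|\le\frac{\rho}{\rho-1}.
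\end{equation}

It suffices to show that every $z\in\Delta$ has an orbit returning to $\Delta$ at
a positive time. Indeed, we then obtain an orbit of $z$ that visits $\Delta$
infinitely often, and such an orbit is bounded by Lemma \ref{l:bounds}(iii). For
$z=0$ the given segment is a return.

Let $z\in\Delta\setminus\{0\}$, and let $v$ be a value of $z^r$, so that
$0<|v|\le\rho$. Define
\[
x_1=\ell_1=v,\qquad x_{i+1}=m_i\bigl((1+x_i)^r-1\bigr),\qquad
\ell_{i+1}=rm_i\ell_i ,
\]
where the principal power is used as long as $|x_i|<1$. The first of the points
$z_i(1+x_i)$ is $\kappa(1+v)$, and
\begin{equation}\label{e:orb}
z_{i+1}(1+x_{i+1})=\kappa\bigl(1+w_i(1+x_i)^r\bigr).
\end{equation}
So these points form an orbit of $z$, and $\ell_i$ is the linear approximation
to $x_i$. Changing $v$ multiplies all the $\ell_i$ by one $q$th root of unity.

Put $A=0.4$ in case (I) and $A=0.55$ in case (II). Let $j$ be the least index
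$i<n$ with $r|\ell_i|\ge A$, and let $j=n$ if there is none. This index does not
depend on $v$. \emph{The main goal is to choose $v$ so that
$z_j(1+x_j)\in\Delta$.} If $j=n$, it is enough to have $|1+x_j|\le1$.

\subsection{Preliminary lemmas.}

\begin{lem}\label{l:err}
Let $i<n$ and $r|\ell_i|\le0.4$. Then $x_1,\dots,x_{i+1}$ are defined, and
\[
|x_{i+1}-\ell_{i+1}|\le\frac{\epsilon}{1-\epsilon}\,|\ell_{i+1}|,\qquad
\epsilon=0.65\,r|\ell_i| .
\]
\end{lem}

\begin{proof}
Write $(1+x)^r-1=rxE(x)$. We have $|r-1-k|\le kr$ for $k\ge1$. So, when
$r|x|\le0.55$, the binomial series gives
\[
|E(x)-1|\le(r-1)|x|\sum_{k\ge0}\frac{0.55^k}{(k+1)(k+2)}\le0.65\,(r-1)|x| .
\]
Let $P_k=\prod_{h<k}\bigl(1+|E(x_h)-1|\bigr)$. Since
$x_k=\ell_k\prod_{h<k}E(x_h)$, we have $|x_k|\le P_k|\ell_k|$ and
$|x_k-\ell_k|\le(P_k-1)|\ell_k|$.

Suppose that $k\le i$ and that $r|x_h|\le0.55$ for all $h\le k$. This is true
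for $k=1$. For $h\le k$ we have
$P_{h+1}\le P_h\bigl(1+0.65(r-1)P_h|\ell_h|\bigr)$, and so
$P_{h+1}^{-1}\ge P_h^{-1}-0.65(r-1)|\ell_h|$. By \eqref{e:m},
$|\ell_h|\le r^{h-k}|\ell_k|$. Summing over $h$ gives
\[
P_{k+1}^{-1}\ge1-0.65\,r|\ell_k|\ge0.74 .
\]
If $k<i$, then $r|x_{k+1}|\le0.4/0.74<0.55$ and the induction continues. The
case $k=i$ is the assertion.
\end{proof}

\begin{lem}\label{l:num}
Let $G(s)=|1-se^{i\pi/8}|$ and
\[
F_1(s)=G(s)+\frac{0.472\,s^2}{1-0.472\,s},\qquad F_2(s)=G(s)+0.352\,s .
\]
Then $F_1(s)\le e^{-0.72s}$ on $[0,0.4]$. Moreover $F_1\le0.752$ on
$[0.4,0.55]$, $F_2\le0.752$ on $[0.55,1.016]$, and $G\le0.825$ on $[0.4,1.65]$.
\end{lem}

\begin{proof}
Let $\alpha=\pi/8$. For $0\le s\le0.4$,
\[
G(s)\le1-s\cos\alpha+\frac{s^2\sin^2\alpha}{2(1-s\cos\alpha)}
\le1-0.923s+0.117s^2 ,
\]
and the second term of $F_1$ is at most $0.582s^2$. Hence
\[
F_1(s)\le1-0.923s+0.7s^2\le1-0.72s+0.23s^2\le e^{-0.72s}.
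\]
The three functions are convex on the stated intervals, so the other assertions
follow from the values at the endpoints:
\[
\begin{array}{lll}
F_1(0.4)<0.742,&F_2(0.55)<0.729,&G(0.4)<0.649,\\
F_1(0.55)<0.728,&F_2(1.016)<0.752,&G(1.65)<0.821.
\end{array}\qedhere
\]
\end{proof}

\begin{lem}\label{l:cos}
If $|w|\ge1.4$, $|1+w|\le1$, $0<|y|\le0.55$ and $|\arg(y/w)|\le\pi/4$, then
$|1+we^y|<1$.
\end{lem}

\begin{proof}
Write $w=-Re^{i\psi}$ and $y=-se^{i(\psi+\phi)}$, with $|\phi|\le\pi/4$. By
symmetry, assume $\psi\ge0$. The condition $|1+w|\le1$ means $R\le2\cos\psi$, so
$\cos\psi\ge0.7$. The point $-we^y$ has modulus $Re^{-s\cos(\psi+\phi)}$ and
argument $\psi_s=\psi-s\sin(\psi+\phi)$.

For $0\le s\le0.55$ we have $-0.55\le\psi_s\le\max(\psi,\pi/4)$, so
$\cos\psi_s\ge0.7$. It suffices to show that
\[
H(s)=\log\cos\psi-s\cos(\psi+\phi)-\log\cos\psi_s
\]
is negative on $(0,0.55]$. Now $H(0)=0$, $H'(0)=-\cos\phi/\cos\psi\le-0.7$, and
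$H''\le1/\cos^2\psi_s\le2.1$. Thus $H(s)\le-0.7s+1.05s^2<0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:trap} in case (I)]
Choose $v$ so that $|\arg(-\ell_j)|\le\pi/8$, and put $s=|\ell_j|$. Then
$|1+\ell_j|\le G(s)$.

Suppose that $j\ge2$. By \eqref{e:m}, $1.38\le|m_{j-1}|\le2.54$. Since
$r|\ell_{j-1}|<0.4$, we have $s\le1.016$. Lemma \ref{l:err} applies with $i=j-1$
and $\epsilon\le\min(0.472s,\,0.26)$. Hence
$|1+x_j|\le\min(F_1(s),F_2(s))$, and Lemma \ref{l:num} gives
\[
|1+x_j|\le e^{-0.72s}\ \ \text{if }s\le0.4,\qquad
|1+x_j|\le0.752\ \ \text{if }s\ge0.4 .
\]
This settles the case $j=n$. If $j<n$, then $rs\ge0.4$, and $e^{-0.288}<0.752$.
So in both ranges of $s$,
\[
|z_j|^r|1+x_j|^r\le2.191\cdot0.752<1.65=\rho .
\]

If $j=1$, then $x_1=\ell_1$ and $0.4/r\le s\le1.65$. Lemma \ref{l:num} gives
$|1+x_1|^r\le0.825$. Since $|z_1|^r=\tau\le2$, again $z_1(1+x_1)\in\Delta$.
\end{proof}

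\begin{proof}[\bf Proof of Theorem \ref{t:trap} in case (II)]
All implied constants are absolute. We fix a small absolute $\varepsilon_0>0$,
and then take $r_0$ large. Note that $W\le2+1/r$.

Suppose that $j\ge2$, and put $y=r\ell_{j-1}$, so that $|y|<0.55$. If $j\ge3$,
then $r|\ell_{j-2}|\le0.55/r$, and Lemma \ref{l:err} gives
$x_{j-1}=\ell_{j-1}(1+O(1/r))$. The same holds trivially if $j=2$. Therefore
\[
(1+x_{j-1})^r=e^{\tilde y},\qquad\tilde y=y\,(1+O(1/r)).
\]
The modulus of $y$ does not depend on $v$. We distinguish two cases.

$(a)$ Suppose that $|y|\le\varepsilon_0$. Choose $v$ with
$|\arg(-\ell_j)|\le\pi/4$. Then
\[
x_j=m_{j-1}(e^{\tilde y}-1)=\ell_j\bigl(1+O(\varepsilon_0)+O(1/r)\bigr),\qquad
|\ell_j|\le3.5\,\varepsilon_0 .
\]
Since $\cos(\pi/4)>0.7$, for small $\varepsilon_0$ and large $r$ we get
\[
\log|1+x_j|\le\operatorname{Re}x_j+|x_j|^2/2\le-0.7|\ell_j| .
\]
This settles the case $j=n$. If $j<n$, then $r|\ell_j|\ge0.55$, and for large $r$
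\[
|z_j|^r|1+x_j|^r\le(2+1/r)\,e^{-0.385}<1.4=\rho .
\]

$(b)$ Suppose that $|y|\ge\varepsilon_0$. Put $w=w_{j-1}$, and choose $v$ with
$|\arg(y/w)|\le\pi/4$. We have $|w|\ge1.4$ and
$|1+w|=|z_j/\kappa|\le2^{1/r}$. By Lemma \ref{l:cos} and compactness, there is
$\varepsilon_1>0$, depending only on $\varepsilon_0$, such that
$|1+we^{\tilde y}|\le1-\varepsilon_1$ for all large $r$. By \eqref{e:orb},
\[
|z_j(1+x_j)|^r\le2(1-\varepsilon_1)^r\le\rho
\]
when $r$ is large.

Finally, suppose that $j=1$, and choose $v$ with $|\arg(-v)|\le\pi/4$. Then
$x_1=\ell_1=v$. If $|v|\le\varepsilon_0$, the estimate in $(a)$ applies.
Otherwise
\[
|1+v|^2\le1-|v|(\sqrt2-|v|)\le1-0.01\,\varepsilon_0 ,
\]
because $|v|\le1.4$. So $\tau|1+v|^r\le\rho$ for large $r$. This fixes $r_0$ and
completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} C. Bandt and N. V. Hung, \emph{Fractal $n$-gons and their
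Mandelbrot sets}, Nonlinearity 21 (2008), 2653--2670.
\bibitem{BC} M. Benedicks and L. Carleson, \emph{On iterations of $1-ax^2$ on
$(-1,1)$}, Ann. of Math. 122 (1985), 1--25.
\bibitem{Bo} T. Bousch, \emph{Connexit\'e locale et par chemins h\"olderiens pour
les syst\`emes it\'er\'es de fonctions}, preprint, 1993.
\bibitem{BL} S. Bullett and L. Lomonaco, \emph{Mating quadratic maps with the
modular group III: the modular Mandelbrot set}, Adv. Math. (2024), 109956.
\bibitem{BLS} S. Bullett, L. Lomonaco and C. Siqueira, \emph{Correspondences in
complex dynamics}, arXiv:1710.03385.
\bibitem{BP} S. Bullett and C. Penrose, \emph{Mating quadratic maps with the
modular group}, Invent. Math. 115 (1994), 483--511.
\bibitem{CKW} D. Calegari, S. Koch and A. Walker, \emph{Roots, Schottky
semigroups, and a proof of Bandt's conjecture}, Ergodic Theory Dynam. Systems 37
(2017), 2487--2555.
\bibitem{CJY} L. Carleson, P. Jones and J.-C. Yoccoz, \emph{Julia and John},
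Bol. Soc. Brasil. Mat. 25 (1994), 1--30.
\bibitem{DH} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des
polyn\^omes complexes I, II}, Publ. Math. Orsay, 1984--85.
\bibitem{EJS} B. Espigule, D. Juher and J. Salda\~na, \emph{Collinear fractals
and Bandt's conjecture}, arXiv:2411.00160.
\bibitem{Ma} M. C. Mandap, \emph{A proof of Siqueira's transversality conjecture
for coprime exponents}, arXiv:2612.14856.
\bibitem{MV} O. Martio and M. Vuorinen, \emph{Whitney cubes, $p$-capacity, and
Minkowski content}, Exposition. Math. 5 (1987), 17--40.
\bibitem{Mc} C. T. McMullen, \emph{The Mandelbrot set is universal}, in: The
Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000, 1--17.
\bibitem{Na} Y. Nakajima, \emph{Mandelbrot set for fractal $n$-gons and zeros of
power series}, arXiv:2008.12915.
\bibitem{Sa} A. Salli, \emph{On the Minkowski dimension of strongly porous
fractal sets in $\mathbb R^n$}, Proc. London Math. Soc. 62 (1991), 353--372.
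\bibitem{Sh} M. Shishikura, \emph{The Hausdorff dimension of the boundary of the
Mandelbrot set and Julia sets}, Ann. of Math. 147 (1998), 225--267.
\bibitem{S0} C. Siqueira, \emph{Dynamics of hyperbolic correspondences}, Ergodic
Theory Dynam. Systems 42 (2022), 2661--2692.
\bibitem{S2} C. Siqueira, \emph{Misiurewicz points and subhyperbolicity in
unicritical algebraic correspondences}, arXiv:2509.05682.
\bibitem{S1} C. Siqueira, \emph{Similarity between the Multibrot set and the
Julia set of correspondences at Misiurewicz points}, arXiv:2509.07266.
\bibitem{SX} B. Solomyak and H. Xu, \emph{On the `Mandelbrot set' for a pair of
linear maps and complex Bernoulli convolutions}, Nonlinearity 16 (2003),
1733--1749.
\bibitem{TL} Tan Lei, \emph{Similarity between the Mandelbrot set and Julia
sets}, Comm. Math. Phys. 134 (1990), 587--617.
\end{thebibliography}

\end{document}
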